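# Smooth submanifolds of the isotropic boundary and the Apollonian carpet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amerik, Soldatenkov and Verbitsky proved that a real analytic curve in the isotropic boundary of the ample cone of a hyperkähler manifold lies on a round sphere contained in this boundary. The union of such spheres is the Apollonian carpet. We determine what happens without analyticity. A $C^{1,1}$ submanifold of the boundary is locally contained in finitely many spheres of the carpet. A $k$-dimensional $C^{1,\alpha}$ submanifold lies in the carpet outside a set of Hausdorff dimension at most $k(1-\alpha)$. This bound is attained for all $k$ and all $\alpha<1$, and for $k\le7$ it is attained on K3 surfaces. The complement of the carpet is purely $k$-unrectifiable exactly when no two maximal spheres share a tangent $k$-plane. The results hold for the limit set of any geometrically finite group.

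## 1. Introduction

### 1.1. The isotropic boundary and its Apollonian carpet

Let $M$ be a projective hyperkähler manifold of maximal holonomy, with Picard number $n+1\ge3$. Its projectivized ample cone is a convex subset $P$ of a hyperbolic space $\mathbb H^n$. The intersection of $\bar P$ with the absolute $\mathrm{Abs}=\partial\mathbb H^n$ is **the isotropic boundary**. By [ASV, Theorem 1.1], it differs from the limit set $\Lambda$ of $\mathrm{Aut}(M)$ by a countable set. In particular, its submanifolds of positive dimension lie in $\Lambda$.

The group $\mathrm{Aut}(M)$ is geometrically finite [Ki], and this is the only property we use. From now on, $\Lambda$ is the limit set of an arbitrary geometrically finite group $\Gamma$ of isometries of $\mathbb H^n$.

**Definition 1.1:** A **component** is a round sphere of positive dimension contained in $\Lambda$ and maximal with this property. The **Apollonian carpet** $A$ is the union of all components.

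By [ASV, Theorem 6.2], each real analytic arc in the isotropic boundary lies in a component. Our aim is to find how much regularity such a statement requires.

### 1.2. Submanifolds of class $C^{1,\alpha}$

Submanifolds are embedded and have no boundary. Hölder conditions are local, and $C^{1,0}$ means $C^1$.

**Theorem 1.2:** Let $Z\subset\Lambda$ be a $C^{1,\alpha}$ submanifold of $\mathrm{Abs}$, of dimension $k\ge1$.

1. If $\alpha=1$, every compact subset of $Z$ is contained in a finite union of components.
2. If $0\le\alpha<1$, then $\dim_H(Z\setminus A)\le k(1-\alpha)$.

**Proof:** Section 4. ∎

If $Z$ is connected and real analytic, the first part and analytic continuation place it in one component, which recovers the statement of [ASV]. For $C^\infty$ submanifolds one component need not suffice (Remark 6.3). Both parts of the theorem are optimal.

**Theorem 1.3:** For every $k\ge1$ there is a geometrically finite group whose limit set contains, for each $\alpha\in[0,1)$, a $k$-dimensional $C^{1,\alpha}$ submanifold $Z$ with
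$$\dim_H(Z\setminus A)=k(1-\alpha).$$
For $\alpha=0$, the set $Z\setminus A$ can have positive $k$-dimensional measure. If $k\le7$, one can take the automorphism group of a K3 surface of Picard number $k+4$.

**Proof:** Section 6. ∎

### 1.3. Rectifiable subsets

At the lowest regularity the answer depends on the group. A set is **purely $k$-unrectifiable** if it meets each $k$-dimensional $C^1$ submanifold of $\mathrm{Abs}$ in a set of $k$-dimensional measure zero. Two distinct components $S,S'$ **have a $k$-contact** if $\dim(T_xS\cap T_xS')\ge k$ at some point $x\in S\cap S'$.

**Theorem 1.4:** The set $\Lambda\setminus A$ is purely $k$-unrectifiable if and only if no two components have a $k$-contact. In this case every connected $k$-dimensional $C^1$ submanifold contained in $\Lambda$ lies in a single component.

**Proof:** Section 5. ∎

For example, some $C^1$ arc meets the classical Apollonian gasket in a set of positive length which avoids all of its circles. On the other hand, as soon as any rectifiable curve meets $\Lambda$ in positive length, the carpet is non-empty. Then $\Lambda=\bar A$, because $\Gamma$ acts minimally on $\Lambda$.

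### 1.4. Earlier work

The proof in [ASV] applies Shah's equidistribution theorem for analytic curves [Sh1] to a lattice containing $\Gamma$. Shah also treated curves of class $C^n$ in [Sh2]. Inserted in the argument of [ASV], this shows that almost every point of a $C^n$ curve in the isotropic boundary belongs to the carpet. Equidistribution does not detect the null sets with which Theorem 1.2 is concerned.

Circles in limit sets of convex cocompact Kleinian groups were studied by McMullen, Mohammadi and Oh [MMO]. Lee and Oh [LO] proved a finiteness theorem for round spheres in all geometrically finite limit sets. It is the main outside result we use (Theorem 2.1).

Magnifying a limit set at a conical point is a classical device; see [BJ], [DSU] and the references there. Our use of polynomials in Section 3 is in the spirit of the linearization method of Dani and Margulis [DM]. The construction in Section 6 is modelled on the Jarník–Besicovitch theorem, and uses a count of horoballs which goes back to Sullivan [Su].

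### 1.5. The structure of this paper

Section 2 collects facts about geometrically finite groups. Section 3 contains the key estimate: away from the cusps, a flat disc lying within distance $\delta$ of $\Lambda$ lies within distance $C\delta$ of a single component. We deduce Theorem 1.2 in Section 4 and Theorem 1.4 in Section 5. Section 6 is devoted to the examples.

## 2. Geometrically finite groups

Theorems 1.2 and 1.4 are trivial if $\Lambda$ is finite or equals $\mathrm{Abs}$, so we exclude these cases. We use the upper half-space model $\mathbb H^n=\{(x,y)\mid x\in\mathbb R^{n-1},\,y>0\}$ with $\infty\notin\Lambda$, except when a cusp point is explicitly sent to infinity.

A round sphere $S\subset\mathbb R^{n-1}$ has centre $o_S$ and radius $\rho_S$. It bounds a hyperbolic subspace $H_S$, which contains the point $(o_S,\rho_S)$. We write $\hat{\mathbb R}^k=\mathbb R^k\cup\{\infty\}$.

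### 2.1. Cusps

Let $\Pi\subset\Lambda$ be the set of **cusp points**, that is, parabolic fixed points of $\Gamma$. It consists of finitely many orbits. The following facts are standard [Bo].

**(G1)** There is a $\Gamma$-invariant family of disjoint open horoballs $B_p$, $p\in\Pi$, with the following property. For each $R$, the points within distance $R$ of both the convex hull of $\Lambda$ and the complement of $\bigcup B_p$ lie in $\Gamma K$, for some compact set $K$.

**(G2)** Send $p\in\Pi$ to infinity. Its stabilizer $\Gamma_p$ acts by Euclidean isometries, and cocompactly on $\Lambda\setminus\{p\}$. A subgroup $\Gamma'_p$ of finite index preserves an affine subspace $E_p$ and acts on it cocompactly by translations.

In the coordinates of (G2), the set $\Lambda\setminus\{p\}$ lies at bounded distance from $E_p$. Hence a component through $p$ is an affine subspace whose direction is contained in that of $E_p$. The group $\Gamma'_p$ takes it to parallel subspaces. Parallel subspaces have the same tangent space at $p$.

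### 2.2. Components of the carpet

**Theorem 2.1** ([LO]; see [ASV, Theorem 6.2] for ample cones)**:** The components form finitely many $\Gamma$-orbits. For each component $S$ with stabilizer $\Gamma_S$, the quotient $H_S/\Gamma_S$ has finite volume and is properly immersed in $\mathbb H^n/\Gamma$. ∎

In [LO] this is stated for the maximal totally geodesic submanifolds, of dimension at least two, in the convex core of a manifold. Torsion is removed by Selberg's lemma.

It follows that the subspaces $H_S$ form a locally finite family. In particular, only finitely many components have radius above a given positive number.

**Lemma 2.2:** There are $R_0$ and $N_0$ such that the following holds for each $p\in\Pi$. If $S$ is a component and $H_S$ enters $B_p$ to depth greater than $R_0$, then $p\in S$. The components through $p$ have at most $N_0$ different tangent spaces at $p$.

**Proof:** It suffices to consider one cusp point. Put $p=\infty$ and $B_p=\{y>1\}$. If $H_S$ meets $B_p$, then $S$ contains two points $x,x'$ at distance 2, so $H_S$ contains $(\frac{x+x'}2,1)$. By (G2), an element of $\Gamma_p$ moves $x$ into a fixed compact set. By local finiteness, such components form finitely many $\Gamma'_p$-orbits. Therefore the bounded ones have bounded radii, and the affine ones have finitely many directions. ∎

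## 3. Discs which lie close to the limit set

### 3.1. Discs and spheres

Fix $k\ge1$. A **disc** is a closed ball in an affine $k$-plane of $\mathbb R^{n-1}$. We write $\lambda D$ for the concentric disc of $\lambda$ times the radius.

**Definition 3.1:** For a disc $D$ of radius $r$ and a round sphere $S$, put
$$\beta(D)=\frac1r\max_{x\in D}\operatorname{dist}(x,\Lambda),\qquad e_S(D)=\frac1r\max_{x\in D}\operatorname{dist}(x,S).$$
We say that $S$ is **near** $D$ if $e_S(D)\le1/2$. Let $e(D)\in[0,\infty]$ be the infimum of $e_S(D)$ over all components of dimension at least $k$.

**Lemma 3.2:** Let $D$ be a disc with centre $z$ and radius $r$, let $\pi$ be the orthogonal projection to its direction, and let $S$ be any round sphere.

1. If $S$ is near $D$, then
$$r\le2\rho_S,\qquad r\le6e_S(D)\rho_S,\qquad|\pi(z-o_S)|\le\tfrac32e_S(D)\rho_S.$$
2. There is a polynomial $Q_S\ge0$ of degree 4 such that $\sqrt{Q_S}\ge\frac12\operatorname{dist}(\cdot,S)$ everywhere, and $\sqrt{Q_S}\le\frac32\operatorname{dist}(\cdot,S)$ on every disc to which $S$ is near.
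3. For each $\theta>0$ there is $\kappa=\kappa(k,\theta)\in(0,1/2]$ such that $e_S(D')\ge\kappa\min(1,e_S(D))$ for all discs $D'\subset D$ of radius at least $\theta r$.

**Proof:** (1) Put $e=e_S(D)$, and let $v$ be a unit vector parallel to $D$. The sphere $S$ passes within $r/2$ of both points $z\pm rv$, so $r\le2\rho_S$. Hence $g(x)=|x-o_S|^2-\rho_S^2$ satisfies $|g|\le3er\rho_S$ on $D$. The other two inequalities follow from the identities
$$g(z+rv)+g(z-rv)-2g(z)=2r^2,\qquad g(z+rv)-g(z-rv)=4r\langle v,z-o_S\rangle.$$

(2) Let $L$ be the affine span of $S$, and put $Q_S=(g/2\rho_S)^2+\operatorname{dist}(\cdot,L)^2$. Let $\delta$ and $\delta^*$ be the least and the greatest distance from $x$ to a point of $S$. A direct computation gives $\sqrt{Q_S(x)}=\delta\delta^*/(2\rho_S)$. We always have $\rho_S\le\delta^*\le\delta+2\rho_S$. On a disc to which $S$ is near, we also have $\delta\le\rho_S$, by (1).

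(3) We may assume that $S$ is near $D'$. Polynomials of degree at most 4 satisfy $\max_D|Q|\le C(k,\theta)\max_{D'}|Q|$. Apply this to $Q_S$ and use (2). ∎

**Lemma 3.3:** For each $N$ there is $c_0=c_0(k,N)\in(0,1)$ with the following property. Given at most $N$ polynomials $Q_i$ of degree at most 4 on a disc $D$ of radius $r$, there is a disc $D^\sharp\subset\frac12D$ of radius $c_0r$ on which $|Q_i|\ge c_0\max_D|Q_i|$ for all $i$.

**Proof:** Discard zero polynomials, and normalize so that $D$ is the unit disc and $\max_D|Q_i|=1$. The quantity $\max_{x\in\frac14D}\min_i|Q_i(x)|$ is positive and continuous on the compact set of such tuples, so it is bounded below. The gradients of the $Q_i$ are uniformly bounded on $D$, and the claim follows. ∎

### 3.2. Thick discs

**Definition 3.4:** A disc $D$ with centre $z$ and radius $r$ is **thick** if the point $x_D=(z,r)\in\mathbb H^n$ lies in none of the horoballs $B_p$.

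If $z\notin\Pi$, there are arbitrarily small $r$ for which the discs with centre $z$ and radius $r$ are thick. Otherwise a vertical ray ending at $z$ would lie in a single horoball $B_p$, and then $z=p$.

**Lemma 3.5:**

1. The number of components near a thick disc is bounded by a constant $N$.
2. Let $D_i$ be thick discs with $\beta(D_i)\le1/2$, and let $\sigma_i$ be similarities taking $D_i$ to the unit disc $D^*\subset\mathbb R^k$. After passing to a subsequence, there are $\gamma_i\in\Gamma$ such that $\sigma_i\gamma_i$ converges to a Möbius transformation $g$.
3. If, in addition, $S_i$ are components with $e_{S_i}(D_i)\to0$, then along a further subsequence $\gamma_i^{-1}S_i$ is a fixed component $S$, and $gS\supset\hat{\mathbb R}^k$.

**Proof:** Suppose that two points lie within $r/2$ of the two ends of a diameter of $D$. The geodesic joining them passes within hyperbolic distance 2 of $x_D$. By (G1), there is therefore a compact set $K$ such that $x_D\in\Gamma K$ whenever $D$ is thick and $\beta(D)\le1/2$. For the same reason, $H_S$ passes within distance 2 of $x_D$ if $S$ is near $D$. Local finiteness gives (1).

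Choose $\gamma_i$ with $\gamma_i^{-1}x_{D_i}\in K$. Then $(\sigma_i\gamma_i)^{-1}(0,1)\in K$, which gives (2). In (3), local finiteness leaves finitely many possibilities for $\gamma_i^{-1}S_i$. In the limit $gS$ contains $D^*$, and hence $\hat{\mathbb R}^k$. ∎

### 3.3. The stability theorem

**Theorem 3.6:** There is a constant $C_0$ such that every thick disc $D$ satisfies
$$\min(1,e(D))\le C_0\,\beta(D).$$

The linear dependence on $\beta(D)$ is what leads to the sharp exponents. To prove it, we magnify $D$ while staying away from all cusps and all components.

**Proof. Step 1:** We find $\theta,c,\kappa_0\in(0,1/2)$ such that every thick disc $D$ of radius $r$ contains a thick disc $D'\subset\frac12D$ of radius $\theta r$ with
$$\operatorname{dist}(x,S)\ge c\,r\,e_S(D)\quad\text{for all }x\in D'\text{ and all components }S\text{ near }D,\tag{3.1}$$
$$e_S(D')\ge\min(\kappa_0,e_S(D))\quad\text{for all components }S.\tag{3.2}$$

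Apply Lemma 3.3 to the polynomials $Q_S$ of the at most $N$ components near $D$. By Lemma 3.2 (2), the inequality in (3.1) holds on the resulting disc $D^\sharp$, with $c=\sqrt{c_0}/3$. Put $\theta=c_0^2/25$.

A horoball $B_p$ of Euclidean diameter $h$ is given by $|x-p|^2+y^2<hy$. Suppose that it contains $(x,\theta r)$ for some $x\in D$. Let $z$ be the centre of $D$. Since $D$ is thick,
$$hr\le|z-p|^2+r^2\le2|x-p|^2+3r^2<2h\theta r+3r^2.$$
Thus $h<6r$, and the section of $B_p$ at height $\theta r$ has diameter less than $2\sqrt{6\theta}\,r<c_0r$.

These sections are disjoint open sets. They cannot cover $\frac12D^\sharp\times\{\theta r\}$, which is connected and has diameter $c_0r$. An uncovered point gives a thick disc $D'\subset D^\sharp$ of radius $\theta r$.

For $S$ near $D$, (3.2) follows from (3.1), because $c\ge\theta$. For the other components it follows from Lemma 3.2 (3), with $\kappa_0=\kappa/2$.

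**Step 2:** Iterating, we obtain thick discs $D=D_0\supset D_1\supset\cdots$ of radii $\theta^jr$. Let $j\ge1$. If $S$ is near $D_0$, then $e_S(D_j)\ge c\theta^{-j}e_S(D_0)$, by (3.1) and the inclusion $D_j\subset D_1$. Otherwise $e_S(D_j)\ge\kappa_0$, by (3.2) and induction. Hence
$$e(D_j)\ge\min\big(\kappa_0,\;c\,\theta^{-j}e(D)\big).\tag{3.3}$$

**Step 3:** Suppose that the theorem fails. Then there are thick discs $D^i$ with $\varepsilon_i:=\min(1,e(D^i))>i\beta(D^i)$. Choose $j_i$ such that
$$\theta\varepsilon_i/\sqrt i<\theta^{j_i}\le\varepsilon_i/\sqrt i.$$
Then $j_i\to\infty$ and $\theta^{-j_i}\beta(D^i)\to0$. By (3.3), $e(D^i_{j_i})\ge\kappa_0$ for large $i$.

Let $\sigma_i$ be a similarity taking $D^i_{j_i}$ to $D^*$. The disc $\sigma_iD^i$ contains the ball of radius $\theta^{-j_i}/2$ about $0$ in $\mathbb R^k$. All of its points lie within $\theta^{-j_i}\beta(D^i)$ of $\sigma_i\Lambda$. By Lemma 3.5, we may assume that $g_i=\sigma_i\gamma_i\to g$. Since $\sigma_i\Lambda=g_i\Lambda$, we get $g\Lambda\supset\hat{\mathbb R}^k$.

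The sphere $g^{-1}\hat{\mathbb R}^k$ therefore lies in a component $S$. The set $\sigma_i(\gamma_iS)$ contains $g_ig^{-1}D^*$, and $g_ig^{-1}$ tends to the identity. Thus $e_{\gamma_iS}(D^i_{j_i})\to0$, a contradiction. ∎

## 4. Submanifolds of the limit set

In this section we prove Theorem 1.2. The case $\alpha=0$ is trivial, so let $\alpha>0$.

Let $Z_0$ be the closure of a relatively compact open subset of $Z$. For $z\in Z_0$, let $\pi_z$ be the orthogonal projection to $T_zZ$, and let $D(z,r)$ be the tangent disc with centre $z$ and radius $r$. There is $L>0$ such that, for $z,z'\in Z_0$ and small $r$,
$$\beta(D(z,r))\le Lr^\alpha,\qquad|(1-\pi_{z'})(z-z')|\le L|z-z'|^{1+\alpha}.\tag{4.1}$$
Put $C_1=2C_0L$. By Theorem 3.6, for each $z\in Z_0\setminus\Pi$ there are arbitrarily small $r$, and components $S$ depending on $r$, such that
$$e_S(D(z,r))\le C_1r^\alpha\le1/2.\tag{4.2}$$
By Lemma 3.2 (1), this implies
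$$r^{1-\alpha}\le6C_1\rho_S.\tag{4.3}$$

### 4.1. The case $\alpha=1$

By (4.3), the components appearing in (4.2) have radius at least $1/(6C_1)$. There are finitely many such components. Their union $F$ is closed, and $\operatorname{dist}(z,F)\le r/2$ for arbitrarily small $r$. Hence $Z_0\setminus\Pi\subset F$. Since $\Pi$ is countable, $Z_0\setminus\Pi$ is dense in $Z_0$, and so $Z_0\subset F$. ∎

Applied at a single point, this argument characterizes the carpet.

**Corollary 4.1:** A point $z\in\Lambda\setminus\Pi$ belongs to $A$ if and only if there is a unit vector $v$ with $\operatorname{dist}(z+tv,\Lambda)=O(t^2)$ as $t\to0$. ∎

### 4.2. The case $0<\alpha<1$

Near a cusp point, there need not be a uniform bound on the number of components of comparable size and position. The next lemma replaces such a bound.

**Lemma 4.2:** There is a constant $N_1$ with the following property. Given $x\in\mathbb R^{n-1}$ and $\rho>0$, consider the components with $\rho\le\rho_S\le2\rho$ and $|o_S-x|\le5\rho$. One can place each of them on the boundary of a closed ball $\hat B_S\subset\mathbb R^{n-1}$ of radius at most $4\rho$, and divide them into at most $N_1$ classes, so that the balls of each class are totally ordered by inclusion.

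**Proof:** Each of the subspaces $H_S$ passes within distance 6 of $(x,\rho)$. Suppose that $(x,\rho)$ is within $R_0+6$ of the complement of the horoballs. Then the number of these components is bounded, by (G1) and local finiteness, and each can form its own class.

Otherwise, by Lemma 2.2, they all pass through one cusp point $p$ and have at most $N_0$ tangent spaces there. Take $p$ as the origin. A component with tangent space $T$ has $o_S\perp T$, and
$$S=\{w\in T\oplus\mathbb Ro_S\mid|w|^2=2\langle w,o_S\rangle\}.$$
Divide the components with given $T$ into boundedly many classes, each with a unit vector $\nu\perp T$ such that $\langle\nu,o_S\rangle\ge\rho_S/2$ throughout the class. Put $s=\rho_S^2/\langle\nu,o_S\rangle\le4\rho$. Then $|w|^2=2s\langle w,\nu\rangle$ on $S$. Let $\hat B_S$ be the ball with centre $s\nu$ and radius $s$. For fixed $\nu$, these balls are nested. ∎

**Proof of Theorem 1.2 (2). Step 1:** Let $E(\rho)$ be the set of $z\in Z_0$ which satisfy (4.2) for some $r$ and some component $S$ with $\rho\le\rho_S\le2\rho$.

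Let $z\in Z_0\setminus(A\cup\Pi)$. Every component is at positive distance from $z$, so the radii of the components in (4.2) tend to zero with $r$. Therefore $z\in E(2^{-m})$ for infinitely many $m$.

**Step 2:** Let $\rho\le1$ and $\ell=\rho^{1/(1-\alpha)}$, so that $\rho\ell^\alpha=\ell$. We show that the intersection of $E(\rho)$ with any ball $B(x,\rho)$ is a union of at most $N_1$ sets of diameter at most $C\ell$. Here and below, $C$ denotes constants independent of $x$ and $\rho$.

For each point $z$ of this intersection, choose $r$ and $S$ as in the definition of $E(\rho)$. By (4.3), $r\le C\ell$. By Lemma 3.2 (1), $\operatorname{dist}(z,S)\le\rho_S$, so $|o_S-x|\le5\rho$ and Lemma 4.2 applies.

Take two points $z,z'$ whose components $S,S'$ are in the same class, with $\hat B_S\subset\hat B_{S'}$. Let $o$ and $s$ be the centre and the radius of $\hat B_{S'}$, and put $g(w)=|w-o|^2-s^2$. By (4.2), the point $z$ is within $C\ell^{1+\alpha}$ of $\hat B_{S'}$, and $z'$ is within $C\ell^{1+\alpha}$ of its boundary. Hence
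$$g(z)\le C\ell^2,\qquad|g(z')|\le C\ell^2,\qquad|z'-o|\le C\rho.$$
The sphere $\partial\hat B_{S'}$ contains $S'$, so it also satisfies (4.2) at $z'$. Lemma 3.2 (1) gives
$$|\pi_{z'}(z'-o)|\le C\ell^\alpha\rho=C\ell.$$
Put $t=|z-z'|$. Splitting $z-z'$ into its tangent and normal parts at $z'$ and using (4.1), we obtain
$$t^2=g(z)-g(z')-2\langle z-z',z'-o\rangle\le C\big(\ell^2+t\ell+\ell^{1-\alpha}t^{1+\alpha}\big).$$
Since $\alpha<1$, this forces $t\le C\ell$.

**Step 3:** The set $Z_0$ is covered by $C\rho^{-k}$ balls of radius $\rho$. Thus $E(2^{-m})$ is covered by $C2^{mk}$ sets of diameter at most $C2^{-m/(1-\alpha)}$. The series $\sum_m2^{mk-m\tau/(1-\alpha)}$ converges for $\tau>k(1-\alpha)$. By Step 1, the set $Z_0\setminus(A\cup\Pi)$ has zero $\tau$-dimensional Hausdorff measure for every such $\tau$. Finally, $\Pi$ is countable, and $Z$ is a countable union of sets $Z_0$. ∎

## 5. Rectifiable subsets of the limit set

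### 5.1. Carpets without contacts

**Proposition 5.1:** Assume that no two components have a $k$-contact. Let $z\in\Lambda\setminus\Pi$, and let $D_r$ be the disc with centre $z$ and radius $r$ in a fixed $k$-plane $z+W$. If $\beta(D_r)\to0$ as $r\to0$, then $z$ lies on a component $S$ with $W\subset T_zS$.

**Proof. Step 1:** We show that a cusp point $p$ lies on at most one component of dimension at least $k$. Send $p$ to infinity. Two distinct parallel components of such dimension would have a $k$-contact at $p$. Hence each such component through $p$ is $\Gamma'_p$-invariant, and so has the same direction as $E_p$. Any two of them are then parallel, and therefore equal.

**Step 2:** Call $r$ thick if $D_r$ is thick. By Theorem 3.6, for small thick $r$ we can choose components $S_r$ of dimension at least $k$ with $e_{S_r}(D_r)\to0$. It suffices to show that $S_r$ is eventually constant.

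The thick radii form a closed subset of $(0,\infty)$. Any two are joined by a finite chain of thick radii in which neighbours either have ratio at most 2 or have no thick radius between them. So, if $S_r$ is not eventually constant, there are such neighbours $r_i>r'_i$, tending to zero, with $S_i:=S_{r_i}\ne S'_i:=S_{r'_i}$.

Suppose that $r_i/r'_i$ is bounded along a subsequence. By Lemma 3.2 (3), $e_{S'_i}(D_{r_i})\to0$ along it. Lemma 3.5 then gives two distinct components containing the same $k$-sphere, contrary to the assumption.

**Step 3:** Thus $r_i/r'_i\to\infty$, and the segment $\{z\}\times(r'_i,r_i)$ is a chord of a horoball $B_{p_i}$. The equation of the horoball gives $|z-p_i|^2=r_ir'_i$.

Apply Lemma 3.5 to $D_{r_i}$ and $S_i$. Disjoint horoballs form a locally finite family, so we may assume that $\gamma_i^{-1}p_i=p$ is constant. Since $|\sigma_ip_i|=\sqrt{r'_i/r_i}\to0$, we have $gp=0\in gS$. Hence $p_i\in S_i$ along a subsequence.

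Repeat the argument along this subsequence with $D_{r'_i}$ and $S'_i$. Now the rescaled cusp points tend to $\infty\in\hat{\mathbb R}^k$, so $p_i\in S'_i$ along a further subsequence. This contradicts Step 1. ∎

**Proof of Theorem 1.4 in the absence of contacts:** Let $Z$ be a $k$-dimensional $C^1$ submanifold of $\mathrm{Abs}$. At each density point of $Z\cap\Lambda$ in $Z$, the tangent discs satisfy $\beta(D_r)\to0$. By Proposition 5.1, almost every point of $Z\cap\Lambda$ lies in $A$.

Now let $Z\subset\Lambda$ be connected. The sets $Z_S=\{z\in Z\cap S\mid T_zZ\subset T_zS\}$ are closed in $Z$ and pairwise disjoint. Together with countably many single points, they partition $Z$. By Sierpiński's theorem, an arc has no non-trivial partition into countably many closed sets. Hence $Z=Z_S$ for some $S$. ∎

### 5.2. Carpets with contacts

Let $\mathcal T$ be the set of components which have a $k$-contact with some other component, and assume that $\mathcal T\ne\emptyset$. To finish the proof of Theorem 1.4, we construct a $C^1$ submanifold meeting $\Lambda\setminus A$ in positive measure.

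**Step 1:** Let $X$ be the space of Möbius embeddings $\hat{\mathbb R}^k\to\mathrm{Abs}$. It is identified with the bundle of orthonormal $(k+1)$-frames of $\mathbb H^n$, and carries a Riemannian metric invariant under the Möbius group of $\mathrm{Abs}$. Precomposition with $a_t(u)=e^{-t}u$ is the frame flow. Let $X_S$ consist of the embeddings with image in $S$.

Let $S\in\mathcal T$. Call $\phi\in X_S$ **flexible** at $u\in\mathbb R^k$ if for every $\varepsilon>0$ there are $r<\varepsilon$, a component $S'\in\mathcal T\setminus\{S\}$ and $\phi'\in X_{S'}$ with
$$r^{-1}|\phi-\phi'|+|d\phi-d\phi'|<\varepsilon\quad\text{on }\bar B(u,r).\tag{5.1}$$
We claim that almost every $\phi\in X_S$ is flexible at $0$.

Let $S'$ have a $k$-contact with $S$. Each connected component of $X_S$ contains some $\psi$ with the same 1-jet at $0$ as some $\psi'\in X_{S'}$. The distance between $\psi a_s$ and $\psi'a_s$ then tends to zero as $s\to\infty$.

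The quotient $\Gamma_S\backslash X_S$ has finite volume. By Moore's theorem [Mo], the frame flow is ergodic on each of its connected components. So, for almost every $\phi$, the forward orbit of $\phi$ accumulates modulo $\Gamma_S$ at every point $\psi a_s$, for a suitable $\psi$. We obtain $t_i\to\infty$, $\gamma_i\in\Gamma_S$ and $\phi_i\in X_{\gamma_iS'}$ such that the distance between $\phi a_{t_i}$ and $\phi_ia_{t_i}$ tends to zero.

Compose both maps with $x\mapsto e^{t_i}(x-\phi(0))$. The first composition converges to the linear map $d\phi(0)$, hence so does the second. This gives (5.1) with $r=e^{-t_i}$, and proves the claim.

**Step 2:** Call $\phi\in X_S$ **generic** if it is flexible at almost every point, and $\phi^{-1}(S')$ has measure zero for every component $S'\ne S$. Translations of $\mathbb R^k$ preserve the measure on $X_S$, and each $S\cap S'$ is a null subset of $S$. By Step 1 and Fubini's theorem, almost every $\phi$ is generic. Since (5.1) is an open condition, we may always take $\phi'$ generic.

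**Step 3:** Enumerate the components as $S_1,S_2,\dots$, and let $B\subset\mathbb R^k$ be an open ball. We construct smooth maps $f_j:\bar B\to\mathbb R^{n-1}$ and decreasing compact sets $K_j\subset B$, of measure greater than $|B|/2$, such that:

- near each point of $K_j$, the map $f_j$ coincides with a generic embedding;
- $f_j(K_j)\cap S_j=\emptyset$ for $j\ge1$;
- $\|f_j-f_{j-1}\|_{C^1}$ is as small as we wish.

Start with any generic $f_0$ and a large compact set $K_0$. Given $f_{j-1}$, let $U\subset B$ be the open set where it locally coincides with a generic element of $X_{S_j}$. Fix a small $\eta>0$, and then $\varepsilon\ll\eta$. By Vitali's covering theorem, $U$ is covered, up to measure $\eta$, by finitely many disjoint closed balls in $U$ on which $\phi=f_{j-1}$ satisfies (5.1).

On each of these balls, replace $\phi$ by $\phi+\chi\cdot(\phi'-\phi)$. Here $\chi$ is a cutoff function supported inside the ball and equal to 1 on the concentric ball of $1-\eta$ times the radius. This defines $f_j$, and $\|f_j-f_{j-1}\|_{C^1}\le C\varepsilon/\eta$.

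At the points of $K_{j-1}$ outside a set of measure $O(\eta)$, the map $f_j$ is now locally a generic embedding into a component other than $S_j$. Among these points, the preimage of $S_j$ has measure zero. So $K_j$ can be chosen as required.

Take the successive perturbations so small that $f=\lim f_j$ is a $C^1$ embedding and $f(K_j)\cap S_j=\emptyset$ for all $j$. Since $\Lambda$ is closed, $f(\bigcap K_j)\subset\Lambda\setminus A$. This set has positive $k$-dimensional measure. ∎

## 6. Examples

### 6.1. A Néron–Severi lattice

We enlarge a lattice from [ASV, Section 7.3] so that the intersection of two components acquires cusp points. Consider $V_{\mathbb Z}=\mathbb Z^{k+4}$ with the even form $2q$, where
$$q=5x_0^2-x_1^2-5x_2^2-5x_3^2-10(x_4^2+\dots+x_{k+3}^2).$$
The $(-2)$-classes are the vectors $w$ with $q(w)=-1$, for instance $(0,1,0,\dots,0)$. Their orthogonal hyperplanes cut $\mathbb H^{k+3}$ into chambers. Put
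$$v_1=(1,2,1,0,0,\dots,0),\qquad v_2=(1,2,0,1,0,\dots,0).$$
Then $q(v_i)=-4$ and $q(v_1,v_2)=1$, so the hyperplanes $v_1^\perp$ and $v_2^\perp$ meet in $\mathbb H^{k+3}$.

If $q(w)=-1$, then $w_1\equiv\pm1$ and $q(w,v_i)\equiv\pm2$ modulo 5. Hence $q(w,v_i)^2\ge q(w)q(v_i)$. The vectors $w$ and $v_i$ are not proportional, so $w^\perp$ and $v_i^\perp$ are disjoint in $\mathbb H^{k+3}$. Therefore both hyperplanes $v_i^\perp$ lie in one chamber $P$. Let $\Gamma$ be the stabilizer of $P$ in the group $O^+(V_{\mathbb Z})$ of isometries preserving the positive cone.

The group $\Gamma$ is geometrically finite. Indeed, remove a small invariant family of horoballs at the rational points of $\mathrm{Abs}$. The chambers are locally finite, so $\Gamma$ acts cocompactly on the rest of $\bar P$. Thus irrational limit points are conical. The stabilizer of a rational limit point $p$ acts cocompactly on a horospherical section of $\bar P$, and hence on $\Lambda\setminus\{p\}$. This is one of the equivalent definitions in [Bo].

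For $k\le7$ the rank is at most 11, so $(V_{\mathbb Z},2q)$ is the Néron–Severi lattice of a K3 surface, by [Ni] and the surjectivity of the period map. The Weyl group is transitive on the chambers, so we may take $P$ to be the ample chamber. By the Torelli theorem, the image of the automorphism group has finite index in $\Gamma$, and therefore has the same limit set.

### 6.2. Ford spheres

Let $T_i\subset\mathrm{Abs}$ be the boundary of $v_i^\perp$. The stabilizer of $v_i$ in $O^+(V_{\mathbb Z})$ lies in $\Gamma$ and acts on $v_i^\perp$ as a lattice. Since $\Lambda\ne\mathrm{Abs}$, the $(k+1)$-spheres $T_1,T_2$ are components. They meet in a $k$-sphere $\Sigma$. We call the $\Gamma$-translates of $\Sigma$ **special spheres**.

The common stabilizer $\Delta$ of $v_1$ and $v_2$ acts on $H_\Sigma$ as a lattice. It has cusps, because the vector $(3,5,1,1,1,0,\dots,0)$ is isotropic and orthogonal to $v_1$ and $v_2$. Let $\Omega_i$ be one of the two halves of $T_i\setminus\Sigma$. It is a Poincaré model of $\mathbb H^{k+1}$, on which $\Delta$ acts as the same lattice.

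**Claim 6.1:** There is a $\Delta$-invariant family of disjoint horoballs in $\Omega_i$, one at each cusp point $p$ of $\Delta$, whose boundaries $\Sigma_p$ are special spheres. For some $\lambda>1$, the open $\log\lambda$-neighbourhoods of these horoballs cover $\Omega_i$.

**Proof:** Send $p$ to infinity, so that $\Sigma$ is a hyperplane in the affine space $T_i$. Since $p$ is rational, the stabilizer of $v_i$ contains a full lattice of translations of $T_i$. These move $\Sigma$ to arbitrarily deep horospheres of $\Omega_i$ at $p$. Choose a sufficiently deep one for each $\Delta$-orbit of cusp points. The last assertion holds because $\Delta$ acts cocompactly on the complement of the horoballs. ∎

Translating by $\Gamma$, we see that every special sphere lies on two components, each carrying such a family of **Ford spheres** $\Sigma_p$, with a common value of $\lambda$.

Let $T$ be one of these components. A **chart** is a Möbius map $\Psi:\hat{\mathbb R}^{k+1}\to T$ which takes $\hat{\mathbb R}^k$ to the given special sphere, and the upper half-space to the half containing the Ford spheres. In a chart, $\Sigma_p$ for $p\neq\infty$ is a sphere tangent to $\mathbb R^k$ at $p$. We denote its radius by $\rho_p$.

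**Lemma 6.2** (cf. [Su])**:** There is $c=c(k,\lambda)>0$ such that, for any chart, any ball $J\subset\mathbb R^k$ and all sufficiently small $\delta$, at least $c|J|\delta^{-k}$ points $p\in J$ have $\rho_p\ge\delta$. These points are $2\delta$-separated.

**Proof:** Disjointness gives $|p-p'|^2\ge4\rho_p\rho_{p'}$, which proves the separation. It also shows that the number $n(R)$ of points $p\in J$ with $\rho_p\ge R$ is at most $C(|J|R^{-k}+1)$. Fixing $p'$, we get $\rho_p=O(1+|p|^2)$. In particular, $\rho_p$ is bounded on $J$ by some $R_J$.

For small $\delta$, every point $(x,2\lambda\delta)$ with $x\in\frac12J$ lies in an enlarged horoball of radius $\lambda\rho_p$, with $p\ne\infty$. This implies $\rho_p>\delta$ and $|x-p|<2\lambda\sqrt{\delta\rho_p}$. By the growth bound on $\rho_p$, we have $p\in J$ when $\delta$ is small.

Fix $b>1$. Treat the radii below $b\delta$ together, and the larger radii dyadically. This gives
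$$|J|\le C\sum_{p\in J,\ \rho_p>\delta}(\delta\rho_p)^{k/2}\le C'\Big(b^{k/2}\delta^kn(\delta)+b^{-k/2}|J|+(\delta R_J)^{k/2}\Big),$$
where $C'$ depends only on $k$ and $\lambda$. Choose $b$ with $C'b^{-k/2}\le1/4$, and then take $\delta$ small. ∎

### 6.3. Proof of Theorem 1.3

**Step 1:** Enumerate the components as $S_1,S_2,\dots$. Let $B\subset\mathbb R^k$ be a closed ball of small radius $r_0$, and let $f_0:B\to\Sigma$ be a smooth $\frac32$-bi-Lipschitz embedding. Put $\mathcal I_0=\{B\}$.

We construct smooth maps $f_j:B\to\Lambda$, and finite families $\mathcal I_j$ of disjoint closed balls of radius $r_j$ lying inside the balls of $\mathcal I_{j-1}$. For $j\ge1$, each $I\in\mathcal I_j$ will be mapped by $f_j$ into a special sphere, with $f_j(I)\cap S_j=\emptyset$.

The norm $\|f_j-f_{j-1}\|_{C^{1,\alpha}}$ will be as small as we wish. We take it so small that all $f_j$ are 2-bi-Lipschitz, they converge in $C^{1,\alpha}$ to a map $f$, and $f(I)\cap S_j=\emptyset$ for $I\in\mathcal I_j$. Then $Z=f(\operatorname{int}B)\subset\Lambda$ is a $C^{1,\alpha}$ submanifold, and
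$$f(K)\subset Z\setminus A,\qquad\text{where }K=\bigcap_j\bigcup_{I\in\mathcal I_j}I.$$

**Step 2:** Let $I\in\mathcal I_{j-1}$. The special sphere containing $f_{j-1}(I)$ has radius at least $r_{j-1}/2$. Of the two components carrying its Ford spheres, choose one, $T$, different from $S_j$.

The image of $\frac1{10}I$ lies in a spherical cap on which a suitable stereographic projection is 2-bi-Lipschitz. So there is a chart $\Psi$ of $T$ such that $\xi=\Psi^{-1}f_{j-1}:\frac1{10}I\to\mathbb R^k$ is 4-bi-Lipschitz. The image of $\xi$ contains a ball $2J$, where $J$ has radius $r_{j-1}/80$.

Take a small $\delta=\delta_j$, the same for all $I$. The set $T\cap S_j$ lies in a $k$-sphere $\Sigma^*\subset T$. By Lemma 6.2 we can choose
$$m_j=\lfloor c'(r_{j-1}/\delta)^k\rfloor$$
points $p\in J$ with $\rho_p\ge\delta$ and $\Sigma_p\ne\Sigma^*$. The constant $c'>0$ does not depend on $j$ or $I$.

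Let $\chi$ be a smooth function equal to 1 on the unit ball and supported in the ball of radius 2. Put
$$\ell=\frac{\delta^{1/(1-\alpha)}}{\log(1/\delta)},\qquad u(x)=\sum_p\chi\Big(\frac{x-p}{\ell}\Big)\Big(\rho_p-\sqrt{\rho_p^2-|x-p|^2}\Big).$$
The summands have disjoint supports, and the graph of $u$ over $\bar B(p,\ell)$ lies on $\Sigma_p$. We have $|u|\le C\ell^2/\delta$, $|du|\le C\ell/\delta$ and $|d^2u|\le C/\delta$. Therefore
$$\|u\|_{C^{1,\alpha}}\le C\ell^{1-\alpha}/\delta\longrightarrow0\quad\text{as }\delta\to0.$$

Define $f_j=\Psi(\xi,u\circ\xi)$ on each ball $\frac1{10}I$, and $f_j=f_{j-1}$ elsewhere. This map is smooth and takes values in $\Lambda$. It tends to $f_{j-1}$ in $C^{1,\alpha}$ as $\delta\to0$.

**Step 3:** In the chart, $\Sigma_p\cap\Sigma^*$ lies in a hyperplane section of $\Sigma_p$. Its projection to $\mathbb R^k$ is therefore contained in the zero set of a non-zero polynomial of degree at most 2. By Lemma 3.3, the ball $B(p,\ell)$ contains a closed ball of radius $c_0\ell$ missing this zero set, where $c_0=c_0(k,1)$.

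The preimage of that ball under $\xi$ contains a closed ball of radius $r_j=c_0\ell/4$. These balls form $\mathcal I_j$. They are $\delta_j/4$-separated and have the properties required in Step 1. We also choose the $\delta_j$ to decrease so fast that $\log r_{j-1}/\log\delta_j\to0$.

**Step 4:** Let $\mu$ be the probability measure on $K$ which gives mass $\mu_j=(m_1\cdots m_j)^{-1}$ to each ball of $\mathcal I_j$. Fix $0<s<k(1-\alpha)$. Since $\log m_j/\log(1/r_j)\to k(1-\alpha)$, we have $\mu_j\le r_j^s$ for large $j$.

A ball of radius $r\in[r_j,r_{j-1})$ meets at most $C(1+(r/\delta_j)^k)$ balls of $\mathcal I_j$. For large $j$, its mass is therefore at most
$$C\mu_j+C(r/r_{j-1})^k\mu_{j-1}\le Cr^s.$$
The mass distribution principle gives $\dim_HK\ge s$. As $f$ is bi-Lipschitz, $\dim_H(Z\setminus A)\ge k(1-\alpha)$. Theorem 1.2 gives equality.

**Step 5:** To obtain positive measure for $\alpha=0$, we modify Steps 2 and 3, allowing balls of different radii. Use any chart with $\Psi(\infty)\notin f_{j-1}(I)$, so that $\xi$ is defined on all of $I$. Fix a small $\eta>0$, and then $\varepsilon\ll\eta$.

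By Lemma 6.2, the disjoint balls $B(p,\varepsilon\delta)$ with $\rho_p\ge\delta$ fill a definite fraction of any given ball, once $\delta$ is small. This fraction depends only on $k$, $\lambda$ and $\varepsilon$. Repeating this in the uncovered part, we fill the interior of $\xi(I)$, up to measure $\eta$, by finitely many disjoint closed balls $\bar B(p,\ell_p)$ with $\ell_p\le\varepsilon\min(1,\rho_p)$ and $\Sigma_p\ne\Sigma^*$.

Define $u$ using cutoff functions supported in $B(p,\ell_p)$ and equal to 1 on $B(p,(1-\eta)\ell_p)$. Then $\|u\|_{C^1}\le C\varepsilon/\eta$. Over the smaller balls, the graph of $u$ meets $\Sigma^*$ in a null set. So $\mathcal I_j$ can be chosen to cover $\bigcup\mathcal I_{j-1}$ up to arbitrarily small measure, and $K$ then has positive measure. ∎

**Remark 6.3:** The same example shows that the first part of Theorem 1.2 cannot be strengthened in two further respects.

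First, let $\omega$ be a concave modulus of continuity with $\omega(t)/t\to\infty$ as $t\to0$. In Step 2, the $\omega$-seminorm of $du$ is at most $C\ell/(\delta\,\omega(\ell))$, which tends to zero as $\ell\to0$ with $\delta$ fixed. Choosing $\ell$ small enough at each stage, we obtain a $C^{1,\omega}$ submanifold of $\Lambda$ which is not contained in $A$.

Second, push $\Sigma$ by a smooth bump into $T_1$ at one place, and into $T_2$ at another. The result is a connected $C^\infty$ submanifold of $\Lambda$ which lies on no proper subsphere of $\mathrm{Abs}$.

## References

[ASV] E. Amerik, A. Soldatenkov, M. Verbitsky, *Apollonian carpets and the boundary of the Kähler cone of a hyperkähler manifold*, arXiv:2402.11697.

[BJ] C. Bishop, P. Jones, *Wiggly sets and limit sets*, Ark. Mat. 35 (1997), 201–224.

[Bo] B. Bowditch, *Geometrical finiteness for hyperbolic groups*, J. Funct. Anal. 113 (1993), 245–317.

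[DM] S. G. Dani, G. A. Margulis, *Limit distributions of orbits of unipotent flows and values of quadratic forms*, Adv. Soviet Math. 16 (1993), 91–137.

[DSU] T. Das, D. Simmons, M. Urbański, *Dimension rigidity in conformal structures*, arXiv:1504.01774.

[Ki] K. Kikuta, *Geometrical finiteness for automorphism groups via cone conjecture*, arXiv:2406.18438.

[LO] M. Lee, H. Oh, *Properness and finiteness of totally geodesic submanifolds in the convex core*, arXiv:2511.09377.

[MMO] C. McMullen, A. Mohammadi, H. Oh, *Geodesic planes in hyperbolic 3-manifolds*, Invent. Math. 209 (2017), 425–461.

[Mo] C. C. Moore, *Ergodicity of flows on homogeneous spaces*, Amer. J. Math. 88 (1966), 154–178.

[Ni] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980), 103–167.

[Sh1] N. Shah, *Limiting distributions of curves under geodesic flow on hyperbolic manifolds*, Duke Math. J. 148 (2009), 251–279.

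[Sh2] N. Shah, *Asymptotic evolution of smooth curves under geodesic flow on hyperbolic manifolds*, Duke Math. J. 148 (2009), 281–304.

[Su] D. Sullivan, *Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics*, Acta Math. 149 (1982), 215–237.
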